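\documentclass[11pt,a4paper]{article}
\usepackage[margin=23mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Be}{Beta}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The Erd\H{o}s Matching Problem for Small Cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many $t$-vertex cliques can an $r$-uniform hypergraph on $n$ vertices contain if it has no $s+1$ disjoint edges? For $t=r$ this is the Erd\H{o}s matching problem. For $t>r$ the answer was known for graphs and, by a theorem of Liu and Wang, when $n/s$ is large. We determine the maximum exactly for every $n\ge r(s+1)$, provided that $r<t\le(1+c_0)r$ and $s$ is sufficiently large, where $c_0>0$ is an absolute constant. It is attained by the family of all $r$-sets with at least $j$ points in a fixed set of size $j(s+1)-1$, for some $1\le j\le r$. In contrast with the edge problem, the intermediate values of $j$ are needed: as $t/r\to1$, they replace the complete hypergraph at $n=(r+\log2+o(1))s$. We also prove stability. The main ingredient is a sharp tail inequality, with its equality cases, for the sum of the $r$ smallest of $t$ i.i.d.\ random variables.
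\end{abstract}

\section{Introduction}

A hypergraph has small matching number if each of its edges must take several vertices from a small core. In uniformity $r$, an edge may be required to take any number of vertices from $1$ to $r$, and the permitted size of the core grows with this number. When edges are counted, only the two extreme choices compete. When cliques are counted, the intermediate choices become extremal as well. Close to the perfect matching threshold many of them have almost the same density, so an exact answer requires an estimate that is sharp for all of them at once.

Let $[n]=\{1,\dots,n\}$. An $r$-graph is a family $\cH\subseteq\binom{[n]}r$, and $\nu(\cH)$ is the largest number of pairwise disjoint edges in it. Throughout, $r\ge2$ and $t=r+d$ with $d\ge1$. A \emph{clique} of $\cH$ is a $t$-set all of whose $r$-subsets are edges, and $\cK(\cH)$ is the family of cliques. For $j\in[r]$ and $C\subseteq[n]$, put
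\[
\cA_j(C):=\Bigl\{E\in\tbinom{[n]}r:|E\cap C|\ge j\Bigr\}.
\]
The cliques of $\cA_j(C)$ are the $t$-sets with at least $j+d$ points in $C$. If $|C|=j(s+1)-1$, then $\nu(\cA_j(C))\le s$, and the number of cliques is
\[
N_j(n,s):=\sum_{i=j+d}^t\binom{j(s+1)-1}i\binom{n-j(s+1)+1}{t-i}.
\]

Erd\H{o}s \cite{Erdos} conjectured that, for $n\ge r(s+1)$, the construction with $j=1$ or $j=r$ has the most edges among $r$-graphs with matching number at most $s$. For fixed $r$ and large $s$, Cao, Liu and Zhang \cite{CLZ} proved this for $n\ge(r+1)s$, and Chi, Sun and Wang \cite{CSW} for all $n$. Versions uniform in $r$ appear in \cite{IKK,LingEMC}.

Less is known about cliques. Wang \cite{Wang} solved the problem for graphs. Liu and Wang \cite{LiuWang} studied general $r$ and found the maximum for large $n$. In particular, for fixed $r,t$ and large $s$, it is $N_1(n,s)$ once $n/s$ exceeds a constant depending on $r$ and $t$. At the other end, the Kruskal--Katona theorem and \cite{CSW} show that $j=r$ is optimal for cliques wherever it is optimal for edges, which for large $r$ means roughly $n\le(r+0.458)s$. Our main theorem covers every $n$ when $t$ is not much larger than $r$.

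\begin{theorem}\label{thm:main}
There is an absolute constant $c_0>0$ with the following property. Let $r<t\le(1+c_0)r$, let $s\ge s_0(r)$, and let $n\ge r(s+1)$. Every $\cH\subseteq\binom{[n]}r$ with $\nu(\cH)\le s$ satisfies
\[
|\cK(\cH)|\le\max_{j\in[r]}N_j(n,s).
\]
\end{theorem}

Thus, for each fixed $d$, the problem for $(r+d)$-cliques and large matchings is settled in all but finitely many uniformities. We do not compute $c_0$ or $s_0$, and we do not settle the problem for all pairs $(r,t)$; see Section~\ref{sec:remarks}.

\begin{remark}\label{rem:phases}
Fix $0<\delta\le3$, let $t/r$ be close to $1$, and let $n/s\to r+\delta$. If $\delta<\log2$, the best construction has $j=r$, and its clique density is close to $e^{-\delta}$. If $\delta>\log2$, both $j$ and $r-j$ are large for the best construction, and its clique density is close to $1/2$. This follows from Lemma~\ref{lem:location}.
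\end{remark}

The $r$ constructions have a probabilistic counterpart. For $z\in[0,1]^t$, let $\phi(z)$ be the sum of the $r$ smallest coordinates. If a weighting of the vertices gives every edge weight at least $1$, then the weights on every clique satisfy $\phi\ge1$. For a law $\mu$ on $[0,1]$, we therefore consider
\[
Q(\mu):=\Prob\bigl(\phi(Z_1,\dots,Z_t)\ge1\bigr),
\]
where the $Z_i$ are independent with law $\mu$. For $0<x<1/r$ and real $j\in[1,r]$, define
\[
\beta_j(x):=\Prob\bigl(\Be(j+d,r-j+1)\le jx\bigr),
\qquad
\alpha(x):=\max_{j\in\{1,\dots,r\}}\beta_j(x).
\]
For an integer $j$, let $\mu_j$ be the law with mass $jx$ at $1/j$ and the remaining mass at $0$. It has mean $x$, and
$Q(\mu_j)=\Prob(\Bin(t,jx)\ge j+d)=\beta_j(x)$.
This is the limit of $N_j(n,s)/\binom nt$ as $s/n\to x$.

\begin{theorem}\label{thm:tail}
Let $0<x<1/r$, and let $\mu$ be a law on $[0,1]$ with mean at most $x$.
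\begin{enumerate}[label=\textup{(\roman*)}]
\item For all $t>r$, we have $Q(\mu)\le\max\{\beta_j(x):j\text{ real},\ 1\le j\le r\}$.
\item If $r<t\le(1+c_0)r$, then $Q(\mu)\le\alpha(x)$. Equality requires $\mu=\mu_j$ for an integer $j$.
\end{enumerate}
\end{theorem}

The passage from fractional covers to tail probabilities was developed by Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov \cite{AFHRRS}. The route from a fractional statement through stability to an exact theorem is the one used for edges by Frankl, Lu, Ma and Wu \cite{FLMW} and in \cite{CLZ,CSW}. We take the approximate cover lemma and the accompanying compactness argument from \cite{CLZ}. With Theorem~\ref{thm:tail}, they give the following.

\begin{theorem}\label{thm:stability}
Fix $r<t\le(1+c_0)r$. Consider a sequence of $r$-graphs $\cH\subseteq\binom{[n]}r$ with $n\to\infty$, $n\ge r(s+1)$, $\nu(\cH)\le s$ and $s/n\to x>0$. If
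$|\cK(\cH)|\ge\max_jN_j(n,s)-o(n^t)$,
then along a subsequence there are $j\in[r]$ and sets $C$ of size $js+o(n)$ such that
\[
|\cK(\cH)\mathbin\triangle\cK(\cA_j(C))|=o(n^t).
\]
\end{theorem}

Most of the work lies in Theorem~\ref{thm:tail}. For $x\le1/(r+3)$ we combine a theorem of Vlassis and Thomas \cite{VT} with a simplex estimate, as was done for ordinary sums in \cite{Fu,CLZ}. The range closer to $1/r$ takes three further steps.

\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=8mm]
\item \emph{From a maximizing law to a beta distribution.} A concave change of variable turns $\phi\ge1$ into a linear bound on every $t-1$ coordinates. We tilt a maximizing law in this variable and compare the derivative of $Q$ with a beta density. The comparison starts from the first-order optimality condition, which is also used in \cite{CSW}. Bounding a sum on a pivotal event is likewise a step in Ling's proof of Samuels' conjecture \cite{Ling}. The outcome is $Q\le\beta_j(x)$ for a real number $j$.

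\item \emph{From near equality to two clusters.} A convexity estimate shows that $\beta_j(x)$ can exceed $\alpha(x)$ only by a small multiple of the distance from $j$ to the integers. The comparison is therefore almost tight. This forces the law to be close to a two-point law, with an error smaller than that same distance.

\item \emph{From two clusters to an integer index.} We condition on the number of samples in the upper cluster. A second moment argument then gives $Q<\alpha(x)$ unless $j$ is an integer.
\end{enumerate}

Section~\ref{sec:prob} proves Theorem~\ref{thm:tail}. Sections~\ref{sec:stability} and~\ref{sec:exact} deduce Theorems~\ref{thm:stability} and~\ref{thm:main}.

\section{Probabilistic rigidity}\label{sec:prob}

Write $x=1/(r+\delta)$ with $\delta>0$, and omit the argument $x$ from $\alpha$ and $\beta_j$. A \emph{maximizer} is a law that maximizes $Q$ among laws on $[0,1]$ with mean at most $x$. One exists, since these laws form a weakly compact set and $\{\phi\ge1\}$ is closed. Every maximizer has $Q\ge\alpha>0$. To prove Theorem~\ref{thm:tail}(ii), it suffices to show that every maximizer is one of $\mu_1,\dots,\mu_r$.

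\subsection{A tilting bound}

Put $g=d-1$ and $h(z)=z/(1+gz)$. The function $h$ is increasing and $1$-Lipschitz on $[0,1]$.

\begin{lemma}\label{lem:linear}
If $\phi(z)\ge1$, then any $t-1$ of the numbers $h(z_1),\dots,h(z_t)$ have sum at least $1$.
\end{lemma}

\begin{proof}
Assume $z_1\le\dots\le z_t$. Since $t-1=r+g$,
\[
\sum_{i=1}^{t-1}h(z_i)\ge\frac{z_1+\dots+z_r}{1+gz_r}+\frac{gz_r}{1+gz_r}\ge1.\qedhere
\]
\end{proof}

Let $\mu$ be a maximizer, and let $z_-$ and $z_+$ be the endpoints of its support. Then $z_-\le x<1/r\le z_+$. If $z_+=1/r$, then $Q(\mu)=\mu(\{1/r\})^t\le(rx)^t=\beta_r$, and maximality forces $\mu=\mu_r$. For the rest of this subsection assume $\mu\ne\mu_r$, so that $z_+>1/r$.

Let $Z$ have law $\mu$ and put $M(\theta)=\E e^{\theta h(Z)}$. Write $\E_\theta$ for expectation under the tilted law $e^{\theta h}\mu/M(\theta)$, and define
\[
\xi=\E_\theta Z,\qquad
W=\frac{\E_\theta[Zh(Z)]}{\E_\theta h(Z)},\qquad
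L=e^\theta M(\theta)^{1-t}.
\]
The identity $z=h(z)(1+gz)$ gives
\begin{equation}\label{eq:xi}
\E_\theta h(Z)=\frac{\xi}{1+gW},\qquad
\frac{\mathrm d\xi}{\mathrm d\theta}=\Cov_\theta(Z,h(Z))=\frac{\xi(W-\xi)}{1+gW}>0.
\end{equation}
As $\theta$ runs over the reals, $\xi$ increases from $z_-$ to $z_+$. We may therefore also regard $W$ and $L$ as functions of $\xi$, and we put $L=0$ for $\xi\le z_-$. We have $\xi<W\le z_+$. Moreover $W$ is nondecreasing, because its derivative in $\theta$ is the covariance of $Z$ and $h(Z)$ under the law proportional to $he^{\theta h}\mu$.

Define the \emph{index} $j\in[1,r)$ of $\mu$ by requiring that $W=1/j$ at $\xi=1/r$. Let $U$ be a random variable with $jU\sim\Be(j+d,r-j+1)$. Its density on $(0,1/j)$ is proportional to
\[
L_*(\xi)=\xi^{g+j}(1-j\xi)^{r-j},
\]
and $\Prob(U\le x)=\beta_j$. Put $\rho=L/L_*$ on $(0,1/j)$.

\begin{lemma}\label{lem:tilt}
The law $\mu$ has mean $x$. For $z_-<\xi<1/j$,
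\begin{equation}\label{eq:rho}
\frac{\mathrm d\log\rho}{\mathrm d\xi}=\frac{(r\xi-1)(W-1/j)}{\xi(W-\xi)(1/j-\xi)}\ge0.
\end{equation}
Furthermore,
\begin{equation}\label{eq:odds}
\frac{Q(\mu)}{1-Q(\mu)}\le\frac{\beta_j}{1-\beta_j}\cdot\frac{\E[\rho(U)\mid U\le x]}{\E[\rho(U)\mid U>x]}.
\end{equation}
In particular, $Q(\mu)\le\beta_j$.
\end{lemma}

\begin{proof}
Let $Q(\theta)$ be the value of $Q$ at the tilted law. Let $G_\theta(z)$ be the probability that $\phi(z,Z_2,\dots,Z_t)\ge1$ when $Z_2,\dots,Z_t$ are independent with that law.

Differentiating $Q$ along the segment from $\mu$ to any law $\mu'$ of mean $x$ gives $\int G_0\dd\mu'\le Q(0)$. Hence the least concave majorant of $G_0$ is at most $Q(0)$ at $x$. As $G_0$ is nondecreasing, a supporting line gives $b\ge0$ with
\[
G_0(z)\le Q(0)+b(z-x)\qquad(0\le z\le1).
\]
Integrating against $\mu$ shows that equality holds $\mu$-almost everywhere and that $b(\E Z-x)=0$.

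For $z>z'$, the difference $G_\theta(z)-G_\theta(z')$ equals
\[
M(\theta)^{1-t}\,\E\Bigl[e^{\theta\sum_{i\ge2}h(Z_i)};\ \phi(z',Z_2,\dots,Z_t)<1\le\phi(z,Z_2,\dots,Z_t)\Bigr].
\]
By Lemma~\ref{lem:linear}, for almost every such pair it is at least $bL(z-z')$ when $\theta\ge0$, and at most $bL(z-z')$ when $\theta\le0$. With $Z'$ an independent copy of $Z$,
\[
Q'(\theta)=t\Cov_\theta(h(Z),G_\theta(Z))
=t\,\E_\theta\bigl[(h(Z)-h(Z'))(G_\theta(Z)-G_\theta(Z'));\ Z>Z'\bigr].
\]
Thus $Q'(\theta)\ge tbL\xi'(\theta)$ for $\theta\ge0$, and the reverse inequality holds for $\theta\le0$. Since $rz_-<1$, we have $Q(\theta)\to0$ as $\theta\to-\infty$. As $Q(0)>0$, it follows that $b>0$, so $\xi(0)=x$. Integration now gives
\[
Q(\mu)\le tb\int_0^xL\dd\xi,\qquad 1-Q(\mu)\ge tb\int_x^{1/j}L\dd\xi,
\]
and dividing proves \eqref{eq:odds}.

Finally, $\mathrm d\log L/\mathrm d\theta=1-(r+g)\E_\theta h(Z)$, so \eqref{eq:xi} yields
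\[
\frac{\mathrm d\log L}{\mathrm d\xi}=\frac g\xi+\frac{1-r\xi}{\xi(W-\xi)}.
\]
The same formula holds for $L_*$ with $1/j$ in place of $W$. Subtraction gives the identity in \eqref{eq:rho}, and the monotonicity of $W$ gives its sign. Hence the last factor in \eqref{eq:odds} is at most $1$.
\end{proof}

This proves Theorem~\ref{thm:tail}(i).

\subsection{A simplex estimate for small means}

Let $(D_0,\dots,D_t)$ be uniformly distributed on the standard simplex, and put
\[
K(z):=\Prob(z_1D_1+\dots+z_tD_t\le x).
\]
We use the following validity theorem for Gaffke's test.

\begin{theorem}[Vlassis--Thomas \cite{VT}]\label{thm:VT}
If $Z_1,\dots,Z_t$ are independent and nonnegative with means at most $x$, then $\Prob(K(Z_1,\dots,Z_t)\le a)\le a$ for all $a\in[0,1]$.
\end{theorem}

\begin{lemma}\label{lem:simplex}
If $\delta\ge3$ and $\phi(z)\ge1$, then $K(z)\le\alpha$. Equality requires that, for some $j\in[r]$, exactly $j+d$ coordinates of $z$ equal $1/j$ and the others vanish.
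\end{lemma}

\begin{proof}
The function $K$ is symmetric, and on $\{\phi\ge1\}$ it is strictly decreasing in each coordinate. Its maximum there is thus attained, and every maximizing point satisfies, after reordering,
\[
z_1\le\dots\le z_r=\dots=z_t,\qquad z_1+\dots+z_r=1.
\]
Fix such a point. Let $\ell$ of its coordinates vanish, and let $k$ of $z_1,\dots,z_r$ equal $z_t$. Call a coordinate \emph{intermediate} if it lies in $(0,z_t)$. If there is none, then $z$ has the stated form and $K(z)=\beta_k$. Suppose that there is one.

Put $z_0=0$, and let $E_0,\dots,E_t,E,E'$ be independent standard exponential variables. Then $K(z)=\Prob(S\le0)$, where $S=\sum_{i=0}^t(z_i-x)E_i$. Let $f_a$ and $f_{a,b}$ be the densities of $S+(a-x)E$ and $S+(a-x)E+(b-x)E'$. They are positive and log-concave. At least three coefficients of $S$ are nonzero, so Fourier inversion gives
\[
\partial_iK=-f_{z_i}(0),\qquad
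\partial_i\partial_{i'}K=(1+\1_{\{i=i'\}})f'_{z_i,z_{i'}}(0),\qquad
f_a(0)-f_b(0)=(b-a)f'_{a,b}(0).
\]
Scaling $S$ does not change $K$, whence $\sum_{i=0}^t(z_i-x)f_{z_i}(0)=0$.

We may vary the intermediate coordinates freely and restore the constraint by moving the top $k+d$ coordinates together. Hence there is $\gamma>0$ with $f_a(0)=\gamma$ for every intermediate value $a$, and $(k+d)f_{z_t}(0)=k\gamma$. The scaling identity becomes $(\ell+1)f_0(0)=(\ell+\delta)\gamma$. Therefore $f_0(0)>\gamma$, and
\[
\E f_a'(xE)=f'_{0,a}(0)>0.
\]
By log-concavity, there is $v>0$ such that $f_a'$ is positive to the left of $v$ and nonpositive to its right. We deduce that $f'_{b,a}(0)=\E f_a'((x-b)E)>0$ for all $b>0$. This is immediate for $b\ge x$. For $b<x$ it holds because $(x-b)E$ has a decreasing likelihood ratio with respect to $xE$.

Two different intermediate values would give $f'_{b,a}(0)=0$. Two equal ones, moved in opposite directions, would give $K$ the second derivative $2f'_{a,a}(0)>0$. So there is exactly one intermediate coordinate, and $z$ lies on the curve
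\[
z(\lambda)=\frac1{k+\lambda}(\underbrace{0,\dots,0}_{\ell},\lambda,\underbrace{1,\dots,1}_{k+d}),\qquad0<\lambda<1.
\]

Let $xw$, $x(1+y)$ and $xu$ be the sums of the $D_i$ over these three blocks, with $D_0$ included in the first. Their joint density is proportional to $u^{k+d-1}w^\ell$, and $K(z(\lambda))$ is the probability that $u\le k-\lambda y$. From now on restrict to the boundary of this event, so that
\[
u=k-\lambda y,\qquad w=\ell+\delta-(1-\lambda)y,\qquad y\ge-1.
\]
Put $\pi(y)=u^{k+d-1}w^\ell\1_{\{u,w>0\}}$ and $m_i=\int_{-1}^\infty y^i\pi\dd y$. Up to a common positive constant, the first two derivatives of $K(z(\lambda))$ are $-m_1$ and $I_1-I_2$, where
\[
I_1=(k+d-1)\int\frac{y^2\pi}u\dd y,\qquad I_2=\int y^2\dd\omega,\qquad
\dd\omega=\frac{u_+^{k+d-1}}{1-\lambda}\dd\bigl(-w^\ell\1_{\{w>0\}}\bigr).
\]
The measure $\omega$ satisfies $w\dd\omega=\ell\pi\dd y$; for $\ell=0$ it is concentrated at one point.

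At our maximizing point, $m_1=0$. Since $\pi$ is nonincreasing, integration by parts gives $4m_3=\int(y^2-1)^2\dd(-\pi)\ge0$. Using $1/u\ge(1+\lambda y/k)/k$, we obtain $I_1\ge m_2$. Similarly,
\[
3m_2=\int y^2(1+y)\dd(-\pi)\ge(1-\lambda)\int y^2(1+y)\dd\omega=(\ell+\delta+1-\lambda)I_2-\ell m_2.
\]
As $\delta\ge3$, this gives $I_2<m_2$. The second derivative is therefore positive, a contradiction.
\end{proof}

\begin{lemma}\label{lem:small}
If $\delta\ge3$, then every maximizer is one of $\mu_1,\dots,\mu_r$.
\end{lemma}

\begin{proof}
A maximizer $\mu$ has mean $x$ by Lemma~\ref{lem:tilt}. It is therefore a mixture of laws with mean $x$ and at most two atoms. These laws form a weakly compact set; let $\Sigma$ be the support of the mixing measure. By Theorem~\ref{thm:VT} and Lemma~\ref{lem:simplex}, every product of $t$ such laws gives $\{\phi\ge1\}$ probability at most $\alpha$. Since $Q(\mu)\ge\alpha$, equality holds for almost every product. By upper semicontinuity it holds on all of $\Sigma^t$.

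Take $t$ copies of some $\mu'\in\Sigma$. There are finitely many outcomes, so Theorem~\ref{thm:VT} shows that one of them has $\phi\ge1$ and $K=\alpha$. It has the form described in Lemma~\ref{lem:simplex}. If $j<r$, then $\mu'=\mu_j$. If $j=r$, then $Q(\mu')=\mu'(\{1/r\})^t$, which reaches $\beta_r$ only for $\mu'=\mu_r$.

Suppose that $\mu_{j'},\mu_j\in\Sigma$ with $j'<j$, and take one copy of $\mu_{j'}$ and $t-1$ copies of $\mu_j$. Since $d\ge1$, lowering the value $1/j'$ to $1/j$ does not change $\phi$. This value has probability $j'x<jx$, so $\Prob(\phi\ge1)<\beta_j$, a contradiction. Hence $\Sigma$ consists of a single $\mu_j$.
\end{proof}

\subsection{The real index}

In the rest of this section we consider a sequence of parameters with
\begin{equation}\label{eq:regime}
d/r\to0,\qquad0<\delta\le3.
\end{equation}
In particular, $r\to\infty$ and $tx\to1$. Asymptotic notation refers to this sequence. For real $j\in[1,r)$, put
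\[
\ell=r-j,\qquad\sigma^2=\frac{j\ell}r,\qquad\tau=j-\lfloor j\rfloor,\qquad\eps=\min\{\tau,1-\tau\}.
\]
Note that $\sigma^2\le\min\{j,\ell\}$ and $\eps\le2\tau(1-\tau)$.

Let $\Gamma_a$ be a gamma variable of shape $a$ and scale $1$, and let $m(a)$ be its median. Thus $m(1)=\log2$. We use the bound $m(a)>a-1/3$ of Chen and Rubin \cite{ChenRubin}, and the theorem of Berg and Pedersen \cite{BP} that $m'(a)<1$ for all $a>0$.

\begin{lemma}\label{lem:location}
Under \eqref{eq:regime}, $\alpha\ge\max\{e^{-\delta},1/2\}-o(1)$. If $j\in[1,r)$ satisfies $\beta_j\ge\alpha$, then
\[
\sigma\to\infty,\qquad d\sigma/j\to0,\qquad\beta_j\to1/2,
\]
and $j(rU-1)/\sigma$ converges in law to a standard normal variable, where $jU\sim\Be(j+d,\ell+1)$.
\end{lemma}

\begin{proof}
We have $\beta_r=(rx)^t=e^{-\delta}+o(1)$. For $k=\lfloor\sqrt{r/d}\rfloor$, we have $\beta_{r-k}=\Prob(\Bin(t,(k+\delta)x)\le k)$. This binomial variable has mean $k+O(1)$ and variance tending to infinity, so $\beta_{r-k}\to1/2$. This proves the first assertion.

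If $j\to j_0<\infty$ along a subsequence, then
\[
\beta_j\le\Prob(\Be(j+1,t-j)\le jx)\to\Prob(\Gamma_{j_0+1}\le j_0)<1/2,
\]
which is impossible. Hence $j\to\infty$.

Next suppose that $\ell\to\ell_0<\infty$ and $\delta\to\delta_0$ along a subsequence. Write $F(\lambda)=\beta_{r-\lambda}=\Prob(V\ge\lambda+\delta)$, where the density $f_\lambda$ of $V$ is proportional to $v^\lambda(1-xv)^{t-\lambda-1}$ on $(0,1/x)$. Passing to the limit gives
\begin{equation}\label{eq:gamma}
\Prob(\Gamma_{\ell_0+1}\ge\ell_0+\delta_0)\ge\max\{e^{-\delta_0},1/2\}.
\end{equation}
If $\ell_0>0$, then $m'<1$ gives $\Prob(\Gamma_{\ell_0+1}\ge\ell_0+\log2)<1/2$. This contradicts \eqref{eq:gamma} for $\delta_0\ge\log2$. It also does so for $\delta_0<\log2$, because $\Gamma_{\ell_0+1}$ has hazard rate at most $1$. Thus $\ell_0=0$, and \eqref{eq:gamma} forces $\delta_0\le\log2$.

Now $\ell>0$ and $F(\ell)\ge\alpha\ge F(0)$, so $F'(\lambda)\ge0$ for some $\lambda\in(0,\ell)$. By dominated convergence,
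\[
F'(\lambda)=\Cov\Bigl(\log\frac V{1-xV},\1_{\{V\ge\lambda+\delta\}}\Bigr)-f_\lambda(\lambda+\delta)
\to e^{-\delta_0}\bigl(\E\log(\delta_0+\Gamma_1)-\E\log\Gamma_1-1\bigr).
\]
The last bracket increases with $\delta_0$. At $\delta_0=\log2$ it equals $m'(1)-1<0$, as one sees by differentiating $\Prob(\Gamma_a\ge m(a))=1/2$. This contradiction shows that $\ell\to\infty$, and hence $\sigma\to\infty$.

Both beta parameters tend to infinity, so $j(rU-1)$ is asymptotically normal. Its mean is $(d\ell-j)/(t+1)$ and its variance is asymptotic to $(j+d)\ell/r$. It is at most $j(rx-1)=O(1)$ with probability $\beta_j\ge1/2-o(1)$. Therefore $\beta_j\to1/2$ and
\[
\frac{d^2\ell}{r(j+d)}\to0.
\]
This gives $d=o(j)$ when $\ell\ge r/2$, and otherwise $d=o(j)$ follows from \eqref{eq:regime}. Hence $(d\sigma/j)^2=d^2\ell/(rj)\to0$. The mean above is then $o(\sigma)$, and the variance is asymptotic to $\sigma^2$.
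\end{proof}

\begin{lemma}\label{lem:interpolation}
Under \eqref{eq:regime}, if $j\in[1,r)$ and $\beta_j\ge\alpha$, then $\beta_j\le\alpha+O(\eps\sigma^{-4})$.
\end{lemma}

\begin{proof}
For $\lfloor j\rfloor\le u\le\lceil j\rceil$, put $a=u+d$, $a'=r-u+1$ and $p=ux$. The substitution $v=pe^{-\theta}/(1-p+pe^{-\theta})$ in the beta integral gives
\[
\beta_u=\frac{\Gamma(t+1)}{\Gamma(a)\Gamma(a')}\,p^a(1-p)^{a'}\int_0^\infty\frac{e^{-a\theta}}{(1-p+pe^{-\theta})^{t+1}}\dd\theta.
\]
The integrand is log-convex in $u$, and so is the integral by H\"older's inequality. We have $1-p=(r-u+\delta)x$ and $(\log\Gamma)''(a)\le1/a+1/a^2$. Differentiating the prefactor therefore gives
\[
\frac{\mathrm d^2\log\beta_u}{\mathrm du^2}\ge-\frac{d^2}{au^2}-\frac1{a^2}-\frac{(1-\delta)^2}{a'(r-u+\delta)^2}-\frac1{a'^2}.
\]
By Lemma~\ref{lem:location}, $d^2/j^3=o(1/(j\sigma^2))$, so all four terms are $O(\sigma^{-4})$. As $\beta_u\le\alpha$ at both endpoints, $\log\beta_j\le\log\alpha+O(\tau(1-\tau)\sigma^{-4})$.
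\end{proof}

\subsection{Rigidity near the perfect matching threshold}

Assume \eqref{eq:regime}, and let $\mu\ne\mu_r$ be a maximizer with index $j$. Then $\alpha\le Q(\mu)\le\beta_j$, so the last two lemmas apply. Below, $o(\eps)$ denotes $\eps$ times a quantity tending to zero.

\begin{lemma}\label{lem:cluster}
Far enough along the sequence, $\eps=0$ implies $\mu=\mu_j$. In general there is $w>0$ such that $X=h(Z)/w$ satisfies
\[
\frac1w=j+d-1+o(\eps),\qquad\E X=\E X^2=(j+o(\eps))x,\qquad t\,\E[X(X-1)^2]=o(\eps).
\]
\end{lemma}

\begin{proof}
Use the coordinate $u=j(r\xi-1)/\sigma$. In it, $U$ is asymptotically standard normal, and $\xi=x$ corresponds to $u=o(1)$. By Lemma~\ref{lem:interpolation} and $\beta_j\to1/2$, the last factor in \eqref{eq:odds} is $1-O(\eps\sigma^{-4})$. The function $\rho$ is nondecreasing, and the regions $u\le-2$ and $u\ge2$ have probabilities bounded away from zero. Hence
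\begin{equation}\label{eq:flat}
\rho(\xi)/\rho(x)=1+O(\eps\sigma^{-4})\qquad(|u|\le2).
\end{equation}
In particular $\xi>z_-$ on this interval. There we also have $\xi\sim1/r$ and $1/j-\xi\sim\sigma^2/j^2$, so \eqref{eq:rho} becomes
\[
\frac{\mathrm d\log\rho}{\mathrm du}=(1+o(1))\,u\,\frac{W-1/j}{W-\xi}
\ge\frac{|u|}2\cdot\frac{|W-1/j|}{2\sigma^2/j^2+|W-1/j|}.
\]
Integrate over $[1,2]$ and over $[-2,-1]$. The monotonicity of $W$ and \eqref{eq:flat} give
\begin{equation}\label{eq:W}
|W-1/j|=O\bigl(\eps\sigma^{-2}j^{-2}\bigr)\qquad(|u|\le1).
\end{equation}
On this interval $gW\to0$, and \eqref{eq:xi} gives $\mathrm d\theta/\mathrm du\sim j/\sigma$. Thus \eqref{eq:W} holds for $|\theta|\le\theta_1:=j/(2\sigma)$.

From now on regard $W$ as a function of $\theta$. Let $\tilde\E$ denote expectation under the law proportional to $h\mu$, and let $\kappa\ge0$ be the covariance of $Z$ and $h(Z)$ under that law. For independent samples $Z,Z'$ from it, put
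\[
\Delta=h(Z)-h(Z'),\qquad J=\tilde\E[(Z-Z')\sinh(\theta_1\Delta)].
\]
Since $|\Delta|\le|Z-Z'|$ and $\cosh y\le1+y\sinh y$,
\[
W(\theta_1)-W(-\theta_1)=\frac J{\tilde\E\cosh(\theta_1\Delta)}\ge\frac J{1+\theta_1J}.
\]
By \eqref{eq:W} the left side is $O(\eps\sigma^{-2}j^{-2})$, which is $o(1/\theta_1)$. So $J=O(\eps\sigma^{-2}j^{-2})$. Also $J\ge2\theta_1\kappa$, whence
\begin{equation}\label{eq:kappa}
\kappa=O\bigl(\eps\sigma^{-1}j^{-3}\bigr).
\end{equation}
If $\eps=0$, then $\kappa=0$. In that case the support of $\mu$ has only one positive point, which must be $W=1/j$, and so $\mu=\mu_j$.

In general, put $w=\tilde\E h(Z)$ and $W_0=W(0)=\tilde\E Z$. Taking expectations in the identity $h(W_0)-h(z)=(W_0-z)(1-gh(z))/(1+gW_0)$ gives $h(W_0)-w=g\kappa/(1+gW_0)$. By \eqref{eq:W} and \eqref{eq:kappa},
\[
\frac1{W_0}=j+o(\eps),\qquad\frac1w=\frac1{W_0}+g+O(j^2g\kappa)=j+g+o(\eps).
\]
The definition of $w$ gives $\E X^2=\E X$, and \eqref{eq:xi} gives
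\[
\E X=\frac x{W_0}\cdot\frac{1/w}{1/W_0+g}=(j+o(\eps))x.
\]
Finally, $\tilde\E(h(Z)-w)^2\le\kappa$, so $t\,\E[X(X-1)^2]\le t(\E X)\kappa/w^2=O(\eps/\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}\textup{(ii)}]
If no $c_0$ works, there is a sequence with $d/r\to0$ and maximizers $\mu\notin\{\mu_1,\dots,\mu_r\}$. By Lemma~\ref{lem:small} it satisfies \eqref{eq:regime}, and by Lemma~\ref{lem:cluster} we may assume $\eps>0$. We show that $Q(\mu)<\alpha$.

Put $D=t\,\E[X(X-1)^2]=o(\eps)$ and $p=\Prob(X>1/2)$. Then
\begin{equation}\label{eq:clusters}
t\,\E[X;X\le\tfrac12]\le4D,\qquad t\,\E[(X-1)^2;X>\tfrac12]\le2D,\qquad t\,\bigl|\E[X-1;X>\tfrac12]\bigr|\le6D.
\end{equation}
The first two bounds are pointwise. The third follows from them, since $\E X=\E X^2$ gives
\[
\E[X-1;X>\tfrac12]=\E[X(1-X);X\le\tfrac12]-\E[(X-1)^2;X>\tfrac12].
\]
Consequently $p=(j+o(\eps))x$. With $i=\lfloor j\rfloor+d$, Lemma~\ref{lem:location} gives
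\begin{equation}\label{eq:central}
tp(1-p)\sim\sigma^2,\qquad i-tp=d(\ell+\delta)x+O(1)=o(\sigma).
\end{equation}

Let $X_a=h(Z_a)/w$ for $a\in[t]$, and let $N$ count the indices with $X_a>1/2$. Put $q_k=\Prob(\phi\ge1\mid N=k)$. Condition on $N=k\le i$, write $k_*=\max\{k,1\}$, and set
\[
Y=\Bigl(1-\frac1{k_*}\Bigr)\sum_{X_a>1/2}(X_a-1)+\sum_{X_a\le1/2}X_a.
\]
The largest $X_a$ is at least the average of those exceeding $1/2$, so $\sum_aX_a-\max_aX_a\le k_*-1+Y$. By Lemmas~\ref{lem:linear} and~\ref{lem:cluster}, the event $\phi\ge1$ thus implies
\begin{equation}\label{eq:Y}
Y\ge i-k_*+\tau-o(\eps),
\end{equation}
with an error independent of $k$. Given the set of indices with $X_a>1/2$, the summands of $Y$ are independent. Since $k\le2tp$ and $t(1-p)\sim\ell$, \eqref{eq:clusters} shows that $|\E Y|$ and $\Var Y$ are both $O(D(1+(i-k)/\ell))$.

For $k<i$, the right side of \eqref{eq:Y} is at least $(i-k)/2$. Markov's inequality for $Y^2$ gives $q_k=O(D(i-k)^{-2}+D\ell^{-2})$. As $\max_k\Prob(N=k)=O(1/\sigma)$,
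\begin{equation}\label{eq:low}
\sum_{k<i}\Prob(N=k)q_k=O(D/\sigma+D/\ell^2)=o(\eps/\sigma).
\end{equation}
For $k=i$, the right side of \eqref{eq:Y} exceeds $\E Y$ by $(1+o(1))\tau$, while $\Var Y=o(\tau(1-\tau))$. Cantelli's inequality gives
\begin{equation}\label{eq:cantelli}
\frac{q_i}{1-q_i}=o\Bigl(\frac{1-\tau}\tau\Bigr).
\end{equation}
In particular, $1-q_i\ge\tau$ eventually.

Let $T_k(y)=\Prob(\Bin(t,y)\ge k)$, so that $T_k'(y)=t\,\Prob(\Bin(t-1,y)=k-1)$. By \eqref{eq:central} and the local limit theorem, $T_k'(y)\sim t/(\sigma\sqrt{2\pi})$ for $k\in\{i,i+1\}$ and $\lfloor j\rfloor x\le y\le\lceil j\rceil x$. Both $T_i(\lfloor j\rfloor x)$ and $T_{i+1}(\lceil j\rceil x)$ are at most $\alpha$. Hence eventually
\[
T_i(p)\le\alpha+\frac\tau\sigma,\qquad T_{i+1}(p)\le\alpha-\frac{1-\tau}{3\sigma}.
\]
By \eqref{eq:low}, $Q(\mu)\le q_iT_i(p)+(1-q_i)T_{i+1}(p)+o(\eps/\sigma)$. Using \eqref{eq:cantelli}, we conclude that
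\[
\sigma(Q(\mu)-\alpha)\le\tau q_i-\tfrac13(1-\tau)(1-q_i)+o(\eps)\le-\tfrac14\tau(1-\tau)+o(\eps)<0.
\]
This contradicts the maximality of $\mu$.
\end{proof}

\section{Proof of stability}\label{sec:stability}

The matching condition enters through the following lemma.

\begin{lemma}[Cao--Liu--Zhang {\cite[Lemma~3.2]{CLZ}}]\label{lem:cover}
Fix $r\ge2$, $0\le x_0<1/r$ and $\eta>0$, and let $n$ be sufficiently large. If $\cH\subseteq\binom{[n]}r$ and $\nu(\cH)\le s\le x_0n$, then some $w:[n]\to[0,1]$ of total weight at most $s+\eta n$ gives weight at least $1$ to all but at most $\eta n^r$ edges of $\cH$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
If $x=1/r$, then $N_r(n,s)=(1-o(1))\binom nt$, and we take $j=r$ and $C=[n]$. Suppose that $x<1/r$. Apply Lemma~\ref{lem:cover} with $\eta$ tending slowly to zero. The exceptional edges lie in $o(n^t)$ cliques, and the weights on every other clique satisfy $\phi\ge1$. The weight of a uniformly random vertex therefore has mean at most $x+o(1)$, and its law has $Q\ge\alpha(x)-o(1)$.

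Pass to a subsequence on which these laws converge weakly. Since $\{\phi\ge1\}$ is closed, the limit has $Q\ge\alpha(x)$. By Theorem~\ref{thm:tail}(ii), it is $\mu_j$ for some $j$ with $\beta_j(x)=\alpha(x)$.

Put $C=\{v:w(v)>1/(2j)\}$. Then $|C|=js+o(n)$. Apart from $o(n)$ vertices, the weights are $1/j+o(1)$ on $C$ and $o(1)$ elsewhere. Consider a $t$-set that avoids these exceptional vertices and has fewer than $j+d$ points in $C$. It contains an $r$-set of weight at most $(j-1)/j+o(1)<1$. Hence all but $o(n^t)$ cliques of $\cH$ belong to $\cK(\cA_j(C))$. The latter family has $(\alpha(x)+o(1))\binom nt$ members, so the lower bound on $|\cK(\cH)|$ completes the proof.
\end{proof}

\section{Proof of the exact bound}\label{sec:exact}

For sets of equal size, say that $E$ \emph{dominates} $E'$ if the $i$th smallest element of $E$ is at least that of $E'$ for every $i$. A family is \emph{shifted} if it contains every set dominated by one of its members. The usual shifts do not increase the matching number \cite{Frankl} and do not decrease the number of cliques \cite{LiuWang}. We may thus assume that $\cH$ is shifted, in which case $\cK(\cH)$ is shifted too.

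We first treat the sparse range. This case is due to Liu and Wang \cite{LiuWang}, and we include a short proof. In this section, implied constants may depend on $r$ and $t$.

\begin{lemma}\label{lem:sparse}
If $\cH$ is shifted, $\nu(\cH)\le s$, and both $s$ and $n/s$ are sufficiently large, then $|\cK(\cH)|\le N_1(n,s)$.
\end{lemma}

\begin{proof}
Put $u=2r(s+1)$ and $E_v=\{v,u+1,\dots,u+r-1\}$ for $v\in[s+1]$. Let $m$ be the largest $v$ with $E_v\in\cH$, or $0$ if there is none. Let $b$ be the matching number of the edges avoiding $[m]$. Every point of $[m]$ forms an edge with any $r-1$ points of $(m,u]$, so a greedy extension gives $m+b\le s$. In particular $E_{m+1}\notin\cH$.

An edge avoiding $[m]$ has second smallest element at most $u$, as otherwise it dominates $E_{m+1}$. Its smallest element is at most $m+rb$, as otherwise $b+1$ consecutive blocks of length $r$ after $m$ would be edges. If a clique has at most $d$ points in $[m]$, its $r$ largest points form such an edge. There are therefore $O(bs^{d+1}n^{r-2})$ such cliques. The number of remaining cliques is at most
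\[
N_1(n,s)-\left(\binom s{d+1}-\binom m{d+1}\right)\binom{n-s}{r-1}
\le N_1(n,s)-\Omega\bigl((s-m)s^dn^{r-1}\bigr).
\]
Since $b\le s-m$ and $n/s$ is large, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the theorem fails for some fixed $r$ and $t$. Take a sequence of shifted counterexamples with $s\to\infty$ and $s/n\to x$. Lemma~\ref{lem:sparse} gives $x>0$. Let $j$ and $C$ be given by Theorem~\ref{thm:stability}, with $j=r$ if $x=1/r$.

In $\cK(\cA_j(C))$, the degrees inside $C$ exceed those outside by a positive constant times $n^{t-1}$. All but $o(n)$ vertices have the same degree in $\cK(\cH)$ up to $o(n^{t-1})$, and the degrees in $\cK(\cH)$ are nonincreasing. Hence $|C\mathbin\triangle[js]|=o(n)$, and we may take $C=[js]$.

Fix $\kappa>0$ small in terms of $r,t,x$, and put $\eta=\kappa/(10r)$. For large $n$,
\begin{equation}\label{eq:robust}
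\text{every $r$-subset of $[1,n-\eta n]$ with $j$ points in $[1,js-\eta n]$ is an edge.}
\end{equation}
Otherwise, by shiftedness, no edge would have $j$ points in $(js-\eta n,js]$ and $r-j$ points in $(n-\eta n,n]$. A positive proportion of all $t$-sets would then lie in $\cK(\cA_j(C))\setminus\cK(\cH)$.

Put $u=\lfloor\kappa n\rfloor$. For $\lfloor js-\eta n\rfloor\le v\le j(s+1)$, let
\[
E_v=\{u+1,\dots,u+j-1\}\cup\{v\}\cup\{js+u+1,\dots,js+u+r-j\}.
\]
Let $m$ be the largest such $v$ with $E_v\in\cH$; it exists by \eqref{eq:robust}. Call an edge \emph{bad} if it has fewer than $j$ points in $[m]$. Let $b$ be the matching number of the bad edges, and put $b_0=j(s+1)-m\le2\eta n$. We claim that
\begin{equation}\label{eq:b}
b\le b_0-1.
\end{equation}

Otherwise choose $b_0$ disjoint bad edges. They leave at least $m-(j-1)b_0=j(s+1-b_0)$ points of $[m]$ unused. We add $s+1-b_0$ further edges, each with exactly $j$ points in $[m]$. First cover the unused points of $(js-\eta n,m]$ one at a time. For each, take $j-1$ unused points from $[u]$ and $r-j$ from $(j(s+1),js+u]$. The resulting set is dominated by $E_m$, so it is an edge. At most $4r\eta n$ points have been used by the end of this stage, so the choices are possible. The remaining edges are supplied by \eqref{eq:robust}. If $j<r$, there are enough points in $(m,n-\eta n]$ for them because $rx<1$ and $\kappa$ is small. We obtain a matching of size $s+1$, which proves \eqref{eq:b}. In particular $m<j(s+1)$, so $E_{m+1}\notin\cH$.

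Call a clique \emph{bad} if it has fewer than $j+d$ points in $[m]$. Deleting $d$ points from a bad clique, with priority to those in $[m]$, leaves a bad edge. We claim that each $v>m$ lies in $O(\kappa n^{t-1})$ bad cliques. Such a clique contains a bad edge through $v$. If that edge had no other point in $[u+r]\cup(m,js+u+r]$, it would dominate $E_{m+1}$. This set of points has size $O(\kappa n)$, which proves the claim.

Let $B$ be the vertex set of a maximum matching of bad edges, so $|B|=rb$. Every bad edge meets $B$. A bad clique therefore meets $B\setminus[m]$ or has at least two points in $B$, since a single point of $B\cap[m]$ can be among the $d$ deleted points. The number of bad cliques is thus
\[
O(b\kappa n^{t-1}+b^2n^{t-2})=O(b\kappa n^{t-1}).
\]
The number of other cliques is at most
\[
N_j(n,s)-\sum_{v=m}^{j(s+1)-2}\binom v{j+d-1}\binom{n-v-1}{r-j}\le N_j(n,s)-c(b_0-1)n^{t-1},
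\]
where $c>0$ depends only on $r,t,x$. For small $\kappa$, these bounds and \eqref{eq:b} give $|\cK(\cH)|\le N_j(n,s)$, a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The hypothesis $t\le(1+c_0)r$ is used only to pass from real to integer indices when $1/(r+3)<x<1/r$. We expect that it can be dropped.

\begin{conjecture}\label{conj:all}
The conclusion of Theorem~\ref{thm:tail}\textup{(ii)} holds for all $t>r\ge2$.
\end{conjecture}

Sections~\ref{sec:stability} and~\ref{sec:exact} apply to every pair $t>r$, so Conjecture~\ref{conj:all} would extend Theorem~\ref{thm:main} to all clique sizes. Our proof needs $\sigma$ to be large, since the error in Lemma~\ref{lem:cluster} is of order $\eps/\sigma$. When $t/r$ stays away from $1$, the best value of $r-j$ in this range can be bounded. The constants in Lemmas~\ref{lem:interpolation} and~\ref{lem:cluster} then matter, and our estimates do not decide this case.

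A broader question is Lang's conjecture \cite{Lang} on the edge density that forces a large tiling by a complete $t$-partite $t$-graph. Its fractional form concerns weighted sums of order statistics, with the part sizes as weights. The function $\phi$ is the limiting case with $d$ weights equal to zero and the others equal to one. Lemma~\ref{lem:linear} relies on this special form, and we do not know a substitute for general weights.

\begin{thebibliography}{99}

\bibitem{AFHRRS}
N. Alon, P. Frankl, H. Huang, V. R\"odl, A. Ruci\'nski, and B. Sudakov,
Large matchings in uniform hypergraphs and the conjectures of Erd\H{o}s and Samuels,
\emph{J. Combin. Theory Ser. A} \textbf{119} (2012), 1200--1215.

\bibitem{BP}
C. Berg and H. L. Pedersen,
The Chen--Rubin conjecture in a continuous setting,
\emph{Methods Appl. Anal.} \textbf{13} (2006), 63--88.

\bibitem{CLZ}
M. Cao, H. Liu, and H. Zhang,
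A near-optimal linear range for the Erd\H{o}s matching conjecture,
arXiv:2608.19118, 2026.

\bibitem{ChenRubin}
J. Chen and H. Rubin,
Bounds for the difference between median and mean of gamma and Poisson distributions,
\emph{Statist. Probab. Lett.} \textbf{4} (1986), 281--283.

\bibitem{CSW}
C. Chi, S. Sun, and Y. Wang,
A proof of the Erd\H{o}s matching conjecture for large matchings via sharp tail probability for sums of i.i.d.\ nonnegative random variables,
arXiv:2610.16203, 2026.

\bibitem{Erdos}
P. Erd\H{o}s,
A problem on independent $r$-tuples,
\emph{Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.} \textbf{8} (1965), 93--95.

\bibitem{Frankl}
P. Frankl,
The shifting technique in extremal set theory,
in \emph{Surveys in Combinatorics 1987}, London Math. Soc. Lecture Note Ser. \textbf{123}, 81--110.

\bibitem{FLMW}
P. Frankl, H. Lu, J. Ma, and Y. Wu,
Towards the Erd\H{o}s matching conjecture for $4$-uniform hypergraphs: stability and applications,
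arXiv:2602.19230, 2026.

\bibitem{Fu}
W. Fu, Y. Han, G. Wang, J. Yan, P. Zhang, and Z. Zhou,
Sharp small-deviation inequalities for sums of independent nonnegative random variables,
arXiv:2607.23980, 2026.

\bibitem{IKK}
E. Iarovikova, M. Koshelev, A. Kupavskii, et al.,
The Erd\H{o}s matching conjecture for large $n$,
arXiv:2612.23446, 2026.

\bibitem{Lang}
R. Lang,
Tiling dense hypergraphs,
arXiv:2308.12281, 2023.

\bibitem{Ling}
Z. Ling,
On Samuels' conjecture,
arXiv:2608.18392, 2026.

\bibitem{LingEMC}
Z. Ling,
On the Erd\H{o}s matching conjecture and its rainbow version,
arXiv:2612.27190, 2026.

\bibitem{LiuWang}
E. L. L. Liu and J. Wang,
The maximum number of cliques in hypergraphs without large matchings,
\emph{Electron. J. Combin.} \textbf{27}(4) (2020), Paper No. 4.14.

\bibitem{VT}
N. Vlassis and P. S. Thomas,
An exact distribution-free test for means of nonnegative random variables,
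arXiv:2607.08415, 2026.

\bibitem{Wang}
J. Wang,
The shifting method and generalized Tur\'an number of matchings,
\emph{European J. Combin.} \textbf{85} (2020), Paper No. 103057.

\end{thebibliography}
\end{document}
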